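# A perturbative proof of self-adjointness of Dirac operators: δ-shell interactions and the MIT bag model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Ourmières-Bonafos and Vega. The Dirac operator with an electrostatic δ-shell interaction of strength $\tau$ on a compact $\mathcal C^2$ surface is self-adjoint on piecewise $H^1$ functions if $\tau\neq\pm2$, and it is essentially self-adjoint but not closed if $\tau=\pm2$. We write its domain as the image of $H^1(\mathbb R^3)^4$ under a matrix multiplier. Plancherel's identity then shows that the interaction is a perturbation of the free operator with relative bound at most $|\tau|/2$. No integral operator on the surface is needed. The same bound also yields the self-adjointness of the MIT bag operator.

## 1. Introduction

### 1.1. Motivations

A relativistic particle of spin $1/2$ interacting with a thin shell $\Sigma$ is described by a Dirac operator with a transmission condition on $\Sigma$. A confined particle is described by a boundary condition. In both cases one has to find a domain on which the operator is self-adjoint.

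For the electrostatic δ-shell interaction of strength $\tau$, the sphere was treated in [DES], and compact $\mathcal C^2$ surfaces with $\tau\ne\pm2$ in [AMV1]. The critical strengths $\tau=\pm2$ were settled by Ourmières-Bonafos and Vega [OV] and, independently, by Behrndt and Holzmann [BH].

The proof in [OV] rests on Calderón projectors in $H^{-1/2}(\Sigma)^4$ and on a smoothing property of an anticommutator, which is derived from Calderón's commutator theorem. The proof in [BH] uses boundary triples and their Weyl functions. The later treatments [B, BHSS] also go through boundary integral operators, as does [BPZ] in dimension two. For $\mathcal C^\infty$ surfaces there is another route, through the general theory of elliptic boundary value problems [GUV].

We prove the full theorem of [OV], stated below as Theorem 3.2, without these tools. Extend the unit normal to a Lipschitz field $\nu$ on $\mathbb R^3$ with $|\nu|\le1$. The domain of the operator then consists of the functions
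$$
u=w\pm\frac\tau2\, i(\alpha\cdot\nu)w,\qquad w\in H^1(\mathbb R^3)^4,
$$
where the sign depends on the side of $\Sigma$. Both $w$ and $(\alpha\cdot\nu)w$ are $H^1$ in the whole space, where the Dirac operator and the gradient have the same $L^2$ norm. The sign does not affect $L^2$ norms. So the second term is a perturbation with relative bound at most $|\tau|/2$, and a Neumann series handles $|\tau|<2$. A limit gives $\tau=2$, and a symmetry gives the remaining values.

To our knowledge this reduction is new, but several ingredients are borrowed. The Neumann series and the limit adapt the proofs of the Kato–Rellich theorem and of Wüst's theorem [W], see [RS, Theorems X.12 and X.14]. The symmetry $\tau\mapsto-4/\tau$ is known, see [AMV2, M]. Multipliers relating different shell interactions appear in [M, DP]. The failure of closedness is shown by the classical device of freezing coefficients at a point where ellipticity is lost, compare [GUV].

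### 1.2. Notations and definitions

#### 1.2.1. Basic notations

Let $\Omega\subset\mathbb R^3$ be a $\mathcal C^2$ domain, bounded or not, with compact boundary $\Sigma$ and outward unit normal $\mathbf n$. We put
$$
\Omega_+:=\Omega,\qquad \Omega_-:=\mathbb R^3\setminus\overline\Omega,\qquad s:=\mathbf 1_{\Omega_+}-\mathbf 1_{\Omega_-}.
$$
A function $u\in L^2:=L^2(\mathbb R^3)^4$ is identified with its pair of restrictions $(u_+,u_-)$. The scalar product and norm of $L^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The scalar product of $L^2(\Sigma)^4$, extended to $H^{-1/2}(\Sigma)^4\times H^{1/2}(\Sigma)^4$, is $\langle\cdot,\cdot\rangle_\Sigma$. Matrices are measured in the operator norm $|\cdot|$.

**All derivatives are taken separately in $\Omega_+$ and $\Omega_-$.** In particular they commute with $s$.

The normal is Lipschitz on $\Sigma$. Extending its components to Lipschitz functions and then projecting onto the closed unit ball, we obtain a Lipschitz field
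$$
\nu:\mathbb R^3\to\mathbb R^3,\qquad |\nu|\le1,\qquad \nu|_\Sigma=\mathbf n.
$$

#### 1.2.2. Sobolev spaces

We equip the spaces
$$
W:=H^1(\mathbb R^3)^4\subset X:=H^1(\Omega_+)^4\times H^1(\Omega_-)^4
$$
with the norm $\|u\|_1^2:=\|u\|^2+\|\nabla u\|^2$. We use the following standard facts [McL, Chapter 3].

- The traces $\mathfrak t_\pm:H^1(\Omega_\pm)^4\to H^{1/2}(\Sigma)^4$ are bounded and onto, with kernels $H^1_0(\Omega_\pm)^4$.
- A function $u\in X$ belongs to $W$ if and only if $\mathfrak t_+u=\mathfrak t_-u$. We then write $\mathfrak tu$ for this common trace.
- Restrictions of $\mathcal C_0^\infty(\mathbb R^3)^4$ functions are dense in $H^1(\Omega_\pm)^4$.
- Multiplication by a bounded Lipschitz matrix function is bounded on $W$, $X$ and $H^{\pm1/2}(\Sigma)^4$, and is compatible with traces.

#### 1.2.3. Dirac operator

The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian $4\times4$ matrices which anticommute pairwise and have square $1$. We set
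$$
D:=-i\alpha\cdot\nabla,\qquad N:=i\alpha\cdot\nu .
$$
Thus $N^*=-N$ and $N^2=-|\nu|^2$, so that $N^2=-1$ on $\Sigma$. We also set
$$
H(\alpha,\Omega_\pm):=\{u\in L^2(\Omega_\pm)^4: Du\in L^2(\Omega_\pm)^4\},\qquad \mathcal K:=H(\alpha,\Omega_+)\times H(\alpha,\Omega_-).
$$

Since $\alpha\cdot\xi$ is Hermitian with square $|\xi|^2$, the Fourier transform gives
$$
\|(D+i\lambda)w\|^2=\|\nabla w\|^2+\lambda^2\|w\|^2,\qquad w\in W,\ \lambda\in\mathbb R. \tag{1.1}
$$
It also shows that $D+i\lambda:W\to L^2$ is bijective for $\lambda\neq0$. Its inverse $R_\lambda$ satisfies $\|R_\lambda f\|\le\|f\|/|\lambda|$.

Finally, we recall the basic criterion [RS, Theorem VIII.3 and its corollary]. Let $A$ be densely defined and symmetric, and let $\lambda>0$. Then $A$ is self-adjoint if and only if both $A\pm i\lambda$ are onto. It is essentially self-adjoint if and only if both have dense range.

### 1.3. Structure of the paper

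Section 2 contains the weak Green formula and the relative bound. The main result, Theorem 3.2, is stated and proved in Section 3. Section 4 is not needed for it: there the same bound is applied to the MIT bag model, the other operator studied in [OV].

## 2. Traces and a relative bound for the Dirac system

### 2.1. Trace operator

The first proposition gives a meaning to transmission conditions on $\mathcal K$.

**Proposition 2.1.** *For $u\in\mathcal K$ there are unique $\mathfrak t_\pm u\in H^{-1/2}(\Sigma)^4$ such that*
$$
\langle Du,v\rangle-\langle u,Dv\rangle=-\langle N\mathfrak t_+u,\mathfrak t_+v\rangle_\Sigma+\langle N\mathfrak t_-u,\mathfrak t_-v\rangle_\Sigma\qquad\text{for all }v\in X. \tag{2.1}
$$
*If $u\in X$, they are the usual traces.*

*Proof of Proposition 2.1.* The left-hand side is a bounded antilinear form of $v\in X$. It vanishes on $\mathcal C_0^\infty(\mathbb R^3\setminus\Sigma)^4$, hence whenever $\mathfrak t_+v=\mathfrak t_-v=0$. It is therefore a bounded antilinear form of $(\mathfrak t_+v,\mathfrak t_-v)\in H^{1/2}(\Sigma)^8$. As $N$ is invertible on $H^{-1/2}(\Sigma)^4$, existence and uniqueness follow. For $u\in X$, (2.1) is Green's formula. ∎

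The weak traces of [OV] satisfy (2.1), so they coincide with these.

### 2.2. The relative bound

Let $M:\mathbb R^3\to\mathbb C^{4\times4}$ be Lipschitz with $|M|\le1$. Put
$$
J:=sM,\qquad L:=\operatorname{ess\,sup}\Big(\sum_j|\partial_jM|^2\Big)^{1/2}.
$$
The next inequality is the key to the whole paper.

**Proposition 2.2.** *For all $w\in W$ and $\lambda\in\mathbb R$,*
$$
\|(D+i\lambda)Jw\|\le\|(D+i\lambda)w\|+L\|w\|. \tag{2.2}
$$

*Proof of Proposition 2.2.* The sign $s$ is unitary and commutes with $D$, so the left-hand side equals $\|(D+i\lambda)Mw\|$. Since $Mw\in W$, identity (1.1) and the Leibniz rule give
$$
\|(D+i\lambda)Mw\|=\big(\|\nabla(Mw)\|^2+\lambda^2\|Mw\|^2\big)^{1/2}\le\big(\|\nabla w\|^2+\lambda^2\|w\|^2\big)^{1/2}+L\|w\|.
$$
Apply (1.1) once more. ∎

**Corollary 2.3.** *Let $-1<\kappa<1$. If $D$ is symmetric on $(1+\kappa J)W$, then it is self-adjoint on this domain.*

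*Proof of Corollary 2.3.* The domain is dense because $1+\kappa J$ is invertible on $L^2$. For $\lambda\ne0$ we have
$$
(D+i\lambda)(1+\kappa J)R_\lambda=1+\kappa(D+i\lambda)JR_\lambda .
$$
By (2.2), the last term has norm at most $|\kappa|(1+L/|\lambda|)$ on $L^2$. This is less than $1$ for large $|\lambda|$, and then the right-hand side is invertible. Hence $D+i\lambda$ maps $(1+\kappa J)W$ onto $L^2$ for large $\lambda$ of either sign. ∎

## 3. Dirac operators with electrostatic δ-shell interactions

For $\tau\in\mathbb R$ let $\mathcal P_\tau:=\frac\tau2+i\alpha\cdot\mathbf n$. The formal expression $D+m\beta+\tau\delta_\Sigma$ corresponds to the transmission condition
$$
\mathcal P_\tau\,\mathfrak t_+u+\mathcal P_\tau^*\,\mathfrak t_-u=0. \tag{3.1}
$$

**Definition 3.1.** For $m,\tau\in\mathbb R$, the operator $\mathcal H_\tau(m)$ acts in $L^2$ as $D+m\beta$ on the domain
$$
\operatorname{dom}\mathcal H_\tau(m):=\{u\in X: u\text{ satisfies (3.1)}\}.
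$$

**Theorem 3.2** ([OV, §4]). *Let $m\in\mathbb R$.*

*i) If $\tau\ne\pm2$, then $\mathcal H_\tau(m)$ is self-adjoint.*

*ii) If $\tau=\pm2$, then $\mathcal H_\tau(m)$ is essentially self-adjoint and*
$$
\operatorname{dom}\mathcal H_\tau(m)\subsetneq\operatorname{dom}\overline{\mathcal H_\tau(m)}=\{u\in\mathcal K: u\text{ satisfies (3.1) in }H^{-1/2}(\Sigma)^4\}.
$$

The term $m\beta$ is bounded and symmetric, so it suffices to treat $\mathcal H_\tau:=\mathcal H_\tau(0)$. Throughout this section $\kappa:=\tau/2$, and we use Subsection 2.2 with $M=N$, that is, $J=sN$.

### 3.1. Remarks on the transmission condition

Since $N^2=-1$ on $\Sigma$, we have
$$
\mathcal P_\tau=N(1-\kappa N),\qquad \mathcal P_\tau^*=-N(1+\kappa N). \tag{3.2}
$$

**Lemma 3.3.**

*i) $\operatorname{dom}\mathcal H_\tau=(1+\kappa J)W$, and $\|w\|\le\|(1+\kappa J)w\|$ for all $w\in W$.*

*ii) If $\tau\neq0$, then $s\mathcal H_\tau s=\mathcal H_{-4/\tau}$.*

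*Proof of Lemma 3.3.* i) We have $(1+\kappa J)^*=1-\kappa J$ and
$$
(1-\kappa J)(1+\kappa J)=(1+\kappa J)(1-\kappa J)=\rho:=1+\kappa^2|\nu|^2\ge1 .
$$
This gives the inequality. By (3.2), condition (3.1) says that the two traces of $(1-\kappa J)u$ agree. So $u\in\operatorname{dom}\mathcal H_\tau$ if and only if $u\in(1-\kappa J)^{-1}W=(1+\kappa J)\rho^{-1}W$. Since $\rho$ and $\rho^{-1}$ are bounded and Lipschitz, $\rho^{-1}W=W$.

ii) Condition (3.1) reads $\kappa a+Nb=0$, where $a=\mathfrak t_+u+\mathfrak t_-u$ and $b=\mathfrak t_+u-\mathfrak t_-u$. Replacing $u$ by $su$ exchanges $a$ and $b$. Multiplying $\kappa b+Na=0$ by $N/\kappa$ gives $-\kappa^{-1}a+Nb=0$, which is the condition of strength $-4/\tau$. ∎

### 3.2. Symmetry and domain of the adjoint

**Proposition 3.4.** *For every $\tau\in\mathbb R$, the operator $\mathcal H_\tau$ is symmetric and*
$$
\operatorname{dom}\mathcal H_\tau^*=\{u\in\mathcal K: u\text{ satisfies (3.1) in }H^{-1/2}(\Sigma)^4\}.
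$$

*Proof of Proposition 3.4.* The domain of $\mathcal H_\tau$ contains $\mathcal C_0^\infty(\mathbb R^3\setminus\Sigma)^4$. Hence it is dense, and every $u\in\operatorname{dom}\mathcal H_\tau^*$ lies in $\mathcal K$ with $\mathcal H_\tau^*u=Du$.

Let $u\in\mathcal K$ and $v=(1+\kappa J)w$ with $w\in W$. Then $\mathfrak t_\pm v=(1\pm\kappa N)\mathfrak tw$, so (2.1) and (3.2) give
$$
\langle Du,v\rangle-\langle u,Dv\rangle=-\langle\mathcal P_\tau\mathfrak t_+u+\mathcal P_\tau^*\mathfrak t_-u,\ \mathfrak tw\rangle_\Sigma .
$$
As $v$ runs through $\operatorname{dom}\mathcal H_\tau$, the trace $\mathfrak tw$ runs through $H^{1/2}(\Sigma)^4$. Thus $u\in\operatorname{dom}\mathcal H_\tau^*$ if and only if (3.1) holds. In particular $\mathcal H_\tau\subset\mathcal H_\tau^*$. ∎

### 3.3. Self-adjointness

*Proof of Theorem 3.2 i).* For $|\tau|<2$, Corollary 2.3 applies by Lemma 3.3 i) and Proposition 3.4. For $|\tau|>2$, Lemma 3.3 ii) shows that $\mathcal H_\tau$ is unitarily equivalent to $\mathcal H_{-4/\tau}$, and $|4/\tau|<2$. ∎

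### 3.4. Essential self-adjointness when $\tau=\pm2$

**Proposition 3.5.** *The operator $\mathcal H_2$ is essentially self-adjoint.*

*Proof of Proposition 3.5.* Fix $f\in L^2$ and $\lambda=\pm1$. For $0<\kappa<1$ the operator $\mathcal H_{2\kappa}$ is self-adjoint. By Lemma 3.3 i), there is $w_\kappa\in W$ with
$$
(D+i\lambda)(1+\kappa J)w_\kappa=f,\qquad \|w_\kappa\|\le\|(1+\kappa J)w_\kappa\|\le\|f\|.
$$
By (1.1) and (2.2),
$$
\|w_\kappa\|_1=\|f-\kappa(D+i\lambda)Jw_\kappa\|\le\|f\|+\kappa\|w_\kappa\|_1+L\|f\|.
$$
So $z_\kappa:=(1-\kappa)w_\kappa$ is bounded in $W$. As $\kappa\to1$ it tends to $0$ in $L^2$, hence weakly in $W$. Since $(D+i\lambda)J:W\to L^2$ is bounded,
$$
(D+i\lambda)(1+J)w_\kappa=f+(D+i\lambda)Jz_\kappa\rightharpoonup f\quad\text{weakly in }L^2 .
$$
The left-hand side lies in the range of $\mathcal H_2+i\lambda$. If $f$ is orthogonal to this range, we get $\|f\|^2=0$. The range is therefore dense. ∎

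**Proposition 3.6.** *The operator $\mathcal H_2$ is not closed.*

*Proof of Proposition 3.6.* Suppose that it is closed. Then it is self-adjoint by Proposition 3.5, so $T:=(D+i)(1+J)$ is a bounded bijection from $W$ to $L^2$. Consequently there is $C>0$ with
$$
\|\nabla w\|\le C\|Tw\|\qquad\text{for all }w\in W. \tag{3.3}
$$

Let $p\in\Sigma$ be a point where the third coordinate is maximal, so that $\mathbf n(p)=\pm e_3$. For either sign, and for every $y$ with $y_3\ne0$,
$$
J(p+hy)\longrightarrow J_0(y):=-i\operatorname{sgn}(y_3)\,\alpha_3\qquad\text{as }h\to0^+ .
$$
The anticommutation relations give
$$
\sum_{j=1}^3\alpha_j(1+J_0)\partial_j=(1-J_0)\big(\alpha_1\partial_1+\alpha_2\partial_2-i\operatorname{sgn}(y_3)\partial_3\big). \tag{3.4}
$$

Fix $c\in\mathbb C^4\setminus\{0\}$ and define
$$
F(y):=(\alpha_1\partial_1+\alpha_2\partial_2+i\partial_3)\frac{c}{|y+e_3|}\quad(y_3\ge0),\qquad w(y):=F(y_1,y_2,|y_3|).
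$$
The function $w$ is nonzero and Lipschitz, with $w=O(|y|^{-2})$ and $\nabla w=O(|y|^{-3})$ at infinity. Hence $w\in W$ and $\nabla w\neq0$. Moreover,
$$
(\alpha_1\partial_1+\alpha_2\partial_2-i\partial_3)F=\Delta\frac{c}{|y+e_3|}=0\qquad\text{for }y_3>0,
$$
so the operator (3.4) annihilates $w$ almost everywhere.

Put $w_h(x):=h^{-1/2}w((x-p)/h)$. Then $\|\nabla w_h\|=\|\nabla w\|$ and $\|w_h\|=h\|w\|$. The Leibniz rule and the substitution $x=p+hy$ give
$$
\|Tw_h\|\le\Big\|\sum_{j=1}^3\alpha_j\big(1+J(p+h\,\cdot)\big)\partial_jw\Big\|+O(h).
$$
The right-hand side tends to $0$ by dominated convergence. This contradicts (3.3). ∎

*Proof of Theorem 3.2 ii).* By Lemma 3.3 ii), $\mathcal H_{-2}$ is unitarily equivalent to $\mathcal H_2$. By Propositions 3.5 and 3.6, both are essentially self-adjoint and neither is closed. Their closures equal their adjoints, whose domains are given by Proposition 3.4. ∎

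**Remark 3.7.** The $\mathcal C^2$ hypothesis served only to make $\mathbf n$ Lipschitz. The proof therefore holds without change for $\mathcal C^{1,1}$ surfaces.

## 4. MIT bag model

Let $B:=-i\beta(\alpha\cdot\nu)$. This matrix is Hermitian, anticommutes with $N$, and satisfies $B^2=|\nu|^2$.

**Definition 4.1.** For $m\in\mathbb R$, the operator $\mathcal H_{\rm MIT}(m)$ acts in $L^2(\Omega)^4$ as $D+m\beta$ on the domain
$$
\{u\in H^1(\Omega)^4: B\mathfrak t_+u=\mathfrak t_+u\}.
$$

**Theorem 4.2** ([OV, §3]). *The operator $\mathcal H_{\rm MIT}(m)$ is self-adjoint.*

We may again assume $m=0$. We use Subsection 2.2 with $M=B$ and set
$$
V_\kappa:=(1+\kappa sB)W,\qquad 0<\kappa<1 .
$$
These are domains of Lorentz scalar shell interactions. It is known that such interactions decouple into MIT bag operators at the value corresponding to $\kappa=1$, see [AMV2, BKMP]. We reach this value by a weak limit.

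### 4.1. A uniform estimate

The following lemma is a variant of the known formula for the square of the MIT bag operator [ALTR].

**Lemma 4.3.** *There is $C>0$, independent of $\kappa\in(0,1)$, such that $\|u\|_1\le C(\|u\|+\|Du\|)$ for all $u\in V_\kappa$.*

*Proof of Lemma 4.3.* Let $S_{jk}:=\alpha_k\alpha_j-\delta_{jk}$, so that $S_{jk}=-S_{kj}$. Consider the Hermitian form on $X$ given by
$$
q(u,v):=\langle Du,Dv\rangle-\langle\nabla u,\nabla v\rangle=\sum_{j,k}\langle S_{jk}\partial_ju,\partial_kv\rangle,\qquad q(u):=q(u,u).
$$
By (1.1), $q$ vanishes on $W\times W$. By antisymmetry, $q(u,v)=0$ for $v\in\mathcal C_0^\infty(\mathbb R^3\setminus\Sigma)^4$, so $q(u)$ depends only on $\mathfrak t_\pm u$.

***Step 1.*** We show that $q(Bu)=q(u)$ for $u=w+\kappa sBw\in V_\kappa$. The function $Bu$ has the same traces as $Bw+\kappa sw$. Since $w$ and $Bw$ lie in $W$,
$$
q(Bu)=q(Bw+\kappa sw)=2\kappa\operatorname{Re}q(Bw,sw)=2\kappa\operatorname{Re}q(w,sBw)=q(u).
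$$

***Step 2.*** Put $Q_{jk}:=S_{jk}+BS_{jk}B$. By Step 1 and the Leibniz rule,
$$
2q(u)=q(u)+q(Bu)=\sum_{j,k}\langle Q_{jk}\partial_ju,\partial_ku\rangle+O(\|u\|\,\|u\|_1),
$$
with a constant independent of $\kappa$.

On $\Sigma$, the matrix $\sum_k\mathbf n_kS_{jk}=\frac12[\alpha\cdot\mathbf n,\alpha_j]$ commutes with $\beta$ and anticommutes with $\alpha\cdot\mathbf n$. It thus anticommutes with $B$, and $\sum_k\mathbf n_kQ_{jk}=0$ on $\Sigma$. Also $Q_{jk}=-Q_{kj}$. Integration by parts in $x_k$ therefore produces neither boundary terms nor second derivatives:
$$
\sum_{j,k}\langle Q_{jk}\partial_ju,\partial_ku\rangle=-\sum_{j,k}\langle(\partial_kQ_{jk})\partial_ju,u\rangle .
$$
This identity holds when $u_\pm$ are restrictions of test functions, and by density for all $u\in X$.

We conclude that $|q(u)|\le C\|u\|\,\|u\|_1$ on $V_\kappa$. Since $\|u\|_1^2=\|u\|^2+\|Du\|^2-q(u)$, the lemma follows. ∎

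### 4.2. Self-adjointness of the MIT bag model

*Proof of Theorem 4.2.* On $\Sigma$ we have $BNB=-N$. Hence $\langle Ng,g'\rangle_\Sigma=0$ whenever $Bg=g$ and $Bg'=g'$, and $\mathcal H_{\rm MIT}(0)$ is symmetric by (2.1).

On $\Sigma$ we also have $(1\pm\kappa B)N(1\pm\kappa B)=(1-\kappa^2)N$, so the two boundary terms in (2.1) cancel for $u,v\in V_\kappa$. By Corollary 2.3, $D$ is self-adjoint on $V_\kappa$.

Let $f\in L^2(\Omega)^4$, extended by zero, and let $\lambda=\pm1$. There is $u_\kappa\in V_\kappa$ with $(D+i\lambda)u_\kappa=f$, and $\|u_\kappa\|^2+\|Du_\kappa\|^2=\|f\|^2$. By Lemma 4.3, $u_\kappa$ converges weakly in $X$ to some $u$ along a sequence $\kappa\to1$. The limit satisfies $(D+i\lambda)u=f$.

The traces of $u_\kappa$ have the form $(1\pm\kappa B)g_\kappa$, and $(1-B)(1\pm\kappa B)=(1\mp\kappa)(1-B)$ on $\Sigma$. Therefore
$$
(1+\kappa)(1-B)\mathfrak t_+u_\kappa=(1-\kappa)(1-B)\mathfrak t_-u_\kappa .
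$$
Passing to the weak limit gives $(1-B)\mathfrak t_+u=0$. Thus $u_+\in\operatorname{dom}\mathcal H_{\rm MIT}(0)$, and $\mathcal H_{\rm MIT}(0)+i\lambda$ is onto. ∎

## References

[ALTR] N. Arrizabalaga, L. Le Treust, N. Raymond, *On the MIT bag model in the non-relativistic limit*, Comm. Math. Phys. 354 (2017), 641–669.

[AMV1] N. Arrizabalaga, A. Mas, L. Vega, *Shell interactions for Dirac operators*, J. Math. Pures Appl. 102 (2014), 617–639.

[AMV2] N. Arrizabalaga, A. Mas, L. Vega, *Shell interactions for Dirac operators: on the point spectrum and the confinement*, SIAM J. Math. Anal. 47 (2015), 1044–1069.

[B] B. Benhellal, *Spectral properties of the Dirac operator coupled with δ-shell interactions*, arXiv:2102.10207.

[BH] J. Behrndt, M. Holzmann, *On Dirac operators with electrostatic δ-shell interactions of critical strength*, J. Spectr. Theory 10 (2020), 147–184.

[BHSS] J. Behrndt, M. Holzmann, C. Stelzer, G. Stenzel, *Boundary triples and Weyl functions for Dirac operators with singular interactions*, arXiv:2211.05191.

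[BKMP] B. Benhellal, N. Körner, D. Machado, K. Pankrashkin, *MIT bag model and infinite mass limit in non-smooth domains*, arXiv:2609.08791.

[BPZ] B. Benhellal, K. Pankrashkin, M. Zreik, *On the self-adjointness of two-dimensional relativistic shell interactions*, arXiv:2307.12772.

[DES] J. Dittrich, P. Exner, P. Šeba, *Dirac operators with a spherically symmetric δ-shell interaction*, J. Math. Phys. 30 (1989), 2875–2882.

[DP] J. Duran, K. Pankrashkin, *Congruence of Dirac operators with applications to generalized MIT bag models*, arXiv:2607.26675.

[GUV] N. Große, A. Uribe, H. Van Den Bosch, *Local boundary conditions for Dirac-type operators*, arXiv:2412.17396.

[M] A. Mas, *Dirac operators, shell interactions and discontinuous gauge functions across the boundary*, arXiv:1512.03573.

[McL] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

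[OV] T. Ourmières-Bonafos, L. Vega, *A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and δ-shell interactions*, Publ. Mat. 62 (2018), 397–437; arXiv:1612.07058.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and II, Academic Press, 1972 and 1975.

[W] R. Wüst, *Generalisations of Rellich's theorem on perturbation of (essentially) selfadjoint operators*, Math. Z. 119 (1971), 276–280.
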